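\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Span}{span}

\title{Minimum degree and rigidity: a proof by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the two minimum degree conditions for generic rigidity
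  due to Krivelevich, Lew and Michaeli, both in a stronger form.
  An $n$-vertex graph with minimum degree at least $(n+d)/2-1$ is rigid in $\RR^d$ whenever $d<n/4$,
  and minimum degree $n/2+3d/4-1$ suffices for every $d\le n-2$.
  The best previous results, by Jord\'an, Liu and Vill\'anyi,
  required $d\le n/29$ and minimum degree $n/2+d-1$, respectively.
  The proof associates a sparse symmetric matrix of low rank with a non-rigid graph,
  and counts its algebraically independent entries in two ways.
\end{abstract}

\section{Introduction}

Place the vertices of a graph $G=(V,E)$ in $\RR^d$ by a map $\p:V\to\RR^d$,
and regard the edges as bars of fixed length.
The resulting \defn{framework} $(G,\p)$ is \defn{rigid}
if every continuous motion of the vertices that respects the bars keeps all pairwise distances constant.
Call $\p$ \defn{generic} if its coordinates are algebraically independent over $\QQ$.
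By a theorem of Asimow and Roth~\cite{AR78},
either all generic frameworks of $G$ in $\RR^d$ are rigid, or none is.
In the first case $G$ is called \defn{$d$-rigid}.

This property can be tested by linear algebra.
Given velocities $\q:V\to\RR^d$, the \defn{strain} of a pair of vertices $u,v$ is
\[
  \langle \p(u)-\p(v),\,\q(u)-\q(v)\rangle .
\]
The linear map sending $\q$ to the strains of the edges is represented by the \defn{rigidity matrix} $\R(G,\p)$.
A graph on $n>d$ vertices is $d$-rigid exactly when this matrix has rank $dn-\binom{d+1}{2}$
for generic $\p$~\cite{AR78}.

How large must the minimum degree $\delta(G)$ be to force $d$-rigidity?
A $d$-rigid graph on $n>d$ vertices is $d$-connected and has at least $dn-\binom{d+1}{2}$ edges.
Krivelevich, Lew and Michaeli proposed that these two requirements determine the answer.

\begin{conjecture}[\cite{KLM}]
  For $n>d\ge1$, every $n$-vertex graph $G$ with
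  \[
    \delta(G)\ge\max\left\{\frac{n+d}{2}-1,\ 2d-\frac{d(d+1)}{n}\right\}
  \]
  is $d$-rigid.
\end{conjecture}

They proved two theorems in this direction.
The \emph{exact} theorem says that $\delta(G)\ge(n+d)/2-1$ suffices when $d\le(\sqrt{8n-15}-1)/4$.
It rests on the random ordering argument of Vill\'anyi~\cite{Vil}.
The \emph{approximate} theorem says that $\delta(G)\ge n/2+d-1$ suffices
when $n$ is large and $d\le cn/\log^2n$, for an absolute constant $c>0$.
Its proof combines the regularity lemma, stability, and random rigid partitions.
Jord\'an, Liu and Vill\'anyi~\cite{JLV} then extended the approximate theorem to all $d$,
and the exact theorem to $d\le n/29$.
They argue by induction on $d$, using Whiteley's coning and vertex splitting theorems
and a series of rank estimates in dimensions above $d$.
Their exact result also uses random orderings.

We give a direct argument that needs none of these tools and yields stronger statements.

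\begin{mainthm}\label{thm:exact}
  Let $1\le d<n/4$.
  Every $n$-vertex graph $G$ with $\delta(G)\ge(n+d)/2-1$ is $d$-rigid.
\end{mainthm}

The degree bound is best possible,
as two cliques of nearly equal size sharing $d-1$ vertices show.
The hypothesis of the exact theorem of~\cite{KLM} is equivalent to
$n\ge 2d^2+d+2=5d+2(d-1)^2$.
Hence Theorem~\ref{thm:exact} contains that theorem for every $n$ (the case $d=0$ being trivial).
It also contains the approximate theorem, but there is an even shorter route to the latter.

\begin{mainthm}\label{thm:approx}
  Let $1\le d\le n-2$.
  Every $n$-vertex graph $G$ with $\delta(G)\ge n/2+3d/4-1$ is $d$-rigid.
\end{mainthm}

Here is the idea.
If $G$ is not $d$-rigid, then the strains of suitable velocities form
a nonzero symmetric matrix $M$ supported on the non-edges of $G$.
Let $r$ be its rank, and let $\Delta=n-1-\delta(G)$.
The matrix is determined by $r$ of its columns, so it has at most $r\Delta$ free parameters.
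On the other hand, after rescaling, $M$ vanishes as a bilinear form
on a \emph{generic} subspace of codimension $d+1$.
This requires about $r(n-d)/2-r^2/8$ free parameters.
Comparing the two counts gives Theorem~\ref{thm:approx}.
For Theorem~\ref{thm:exact} we recover the term $r^2/8$ by choosing the $r$ columns well.

Several ingredients have precedents.
The passage to a generic subspace (Lemma~\ref{lem:strain}) is an instance of the duality
between rigidity and symmetric powers of generic vectors,
due to Brakensiek, Dhar, Gao, Gopi and Larson~\cite{BDGGL}; see also~\cite{GS}.
The lower count is a symmetric, algebraic counterpart of estimates
of Kalachev and Panteleev~\cite{KP} for products of random codes,
who exclude sparse matrices according to their rank.
Encoding a matrix of low rank by a sparse basis is an idea of Golovnev, Regev and Weinstein~\cite{GRW},
used over arbitrary fields in~\cite{ABGMM}.
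No result from these papers is assumed below.
We know of no earlier use of such a count for degree conditions in rigidity,
nor of the refined upper count in Proposition~\ref{prop:upper}.

Section~\ref{sec:prelims} collects three elementary facts.
Theorem~\ref{thm:approx} is proved in Section~\ref{sec:any}
and Theorem~\ref{thm:exact} in Section~\ref{sec:small}.

\paragraph{Notation}
Throughout, $V$ is a set of size $n$, and $\overline G$ is the complement of $G$.
A real $V\times V$ matrix $M$ is \defn{hollow} if it is symmetric and its diagonal is zero.
Its \defn{support graph} $H_M$ has vertex set $V$, with $u,v$ adjacent when $M_{uv}\ne0$.
We write $M_{A,B}$ for the submatrix with rows $A$ and columns $B$.
The field generated by the entries of $M$ is $\QQ(M)$, and
\[
  \tau(M)=\trdeg_{\QQ}\QQ(M)
\]
is the largest number of algebraically independent entries of $M$.

\section{Preliminaries}\label{sec:prelims}

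\subsection{Strains}

The following standard statement is all that we use from rigidity theory.

\begin{lemma}\label{lem:flex}
  Suppose that $G=(V,E)$ is not $d$-rigid, and that the image of $\p:V\to\RR^d$ affinely spans $\RR^d$.
  Then there is $\q:V\to\RR^d$ whose strain is zero on every edge of $G$,
  but not on every pair of vertices.
\end{lemma}

\begin{proof}
  Since $\p$ affinely spans $\RR^d$,
  the rigidity matrix of the complete graph at $\p$ has rank $dn-\binom{d+1}{2}$ (see~\cite{AR78,AR79}).
  The rank of $\R(G,\p)$ is at most its generic value, which is smaller.
  So the second matrix has the larger kernel.
\end{proof}

\subsection{Transcendence degree}

Transcendence degree is additive in towers of fields.
We also use the familiar fact that independent equations lower it.

\begin{lemma}\label{lem:jacobian}
  Let $K\subseteq\RR$ be a field.
  If $x\in\RR^n$ is a common zero of $k$ polynomials over $K$
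  whose gradients at $x$ are linearly independent, then $\trdeg_KK(x)\le n-k$.
\end{lemma}

\begin{proof}
  In characteristic zero, $\trdeg_KK(x)$ is the dimension over $K(x)$
  of the space of $K$-derivations of $K(x)$ \cite[Chapter~VIII, \S5]{Lang}.
  A derivation $D$ is determined by the vector $(Dx_1,\dots,Dx_n)$,
  which is orthogonal to the $k$ gradients by the chain rule.
\end{proof}

\subsection{Bases of a hollow matrix}

Let $M$ be a hollow matrix of rank $r>0$.
A \defn{basis} of $M$ is a set $B\subseteq V$ indexing $r$ linearly independent columns.
By symmetry, the rows indexed by $B$ span all the rows.
Hence $M_{B,B}$ has the same kernel as $M_{V,B}$, and is invertible.
For $v\in V$, put $x_v=M_{B,\{v\}}\in\RR^B$.
Column $v$ of $M$ is a combination of the columns in $B$,
and restricting to the rows in $B$ shows that the coefficient vector is $M_{B,B}^{-1}x_v$.
Thus
\begin{equation}\label{eq:recover}
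  M_{uv}=x_u\T M_{B,B}^{-1}\,x_v\qquad\text{for all }u,v\in V.
\end{equation}
Let $e(B)$ be the number of edges of $H_M$ inside $B$.

\begin{lemma}\label{lem:basis}
  If all degrees in $H_M$ are at most $\Delta$, then every basis $B$ satisfies
  \[
    \tau(M)\le r\Delta-e(B)\le r\Delta-r/2 .
  \]
\end{lemma}

\begin{proof}
  By~\eqref{eq:recover}, the field $\QQ(M)$ is generated by the entries on the edges of $H_M$ that meet $B$.
  There are at most $r\Delta-e(B)$ such edges.
  The matrix $M_{B,B}$ has zero diagonal and no zero row, so $e(B)\ge r/2$.
\end{proof}

\section{Arbitrary $d$}\label{sec:any}

Theorem~\ref{thm:approx} follows by comparing Lemma~\ref{lem:basis} with the next lower bound.

\begin{proposition}\label{prop:lower}
  Let $1\le d\le n-2$, and let $G$ be an $n$-vertex graph that is not $d$-rigid.
  Then there is a hollow matrix $M$ with $H_M\subseteq\overline G$,
  whose rank $r$ satisfies $0<r\le 2d+2$ and
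  \begin{equation}\label{eq:lower}
    \tau(M)>\frac{r(n-d)}{2}-\frac{r(r+2)}{8}.
  \end{equation}
  If $n\ge 2d+2$, then the two sides of~\eqref{eq:lower} differ by at least $1$.
\end{proposition}

Set $m=n-d-1$, and fix vectors $\gamma_1,\dots,\gamma_m\in\RR^V$
whose $nm$ coordinates are algebraically independent over $\QQ$.
Let $W$ be their span, so that $\dim W=m$.
We first construct the matrix.

\begin{lemma}\label{lem:strain}
  If $G$ is not $d$-rigid, then there is a nonzero hollow matrix $M$ with $H_M\subseteq\overline G$
  such that $\gamma\T M\gamma'=0$ for all $\gamma,\gamma'\in W$.
\end{lemma}

\begin{proof}
  All $m\times m$ minors of $(\gamma_1,\dots,\gamma_m)$ are nonzero,
  so a nonzero vector of $W$ has fewer than $m$ zero coordinates.
  In particular, $W$ contains no standard basis vector;
  that is, no coordinate vanishes identically on $W^\perp$.
  Choose $\lambda\in W^\perp$ with all coordinates nonzero,
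  extend it to a basis $\lambda,\mu^1,\dots,\mu^d$ of $W^\perp$, and put
  $\p(v)=(\mu^1_v,\dots,\mu^d_v)/\lambda_v$.
  The image of $\p$ affinely spans $\RR^d$, because the basis vectors are linearly independent.
  Moreover,
  \begin{equation}\label{eq:affine}
    \sum_{v}\gamma(v)\lambda_v=0
    \quad\text{and}\quad
    \sum_{v}\gamma(v)\lambda_v\,\p(v)=0
    \qquad\text{for all }\gamma\in W.
  \end{equation}
  Take $\q$ from Lemma~\ref{lem:flex}, and define
  \[
    M_{uv}=\lambda_u\lambda_v\,\langle\p(u)-\p(v),\,\q(u)-\q(v)\rangle .
  \]
  This matrix is hollow and nonzero, and it vanishes on the edges of $G$.
  Expanding the inner product splits $\gamma\T M\gamma'$ into four double sums.
  By~\eqref{eq:affine}, the two that contain $\q(u)$ vanish upon summing over $v$,
  and the two that contain $\q(v)$ vanish upon summing over $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
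  Take $M$ from Lemma~\ref{lem:strain}, scaled so that one of its entries is $1$.
  Let $r=\rank M$ and $j=\dim MW\le m$.
  Renumber the $\gamma_i$ so that $M\gamma_1,\dots,M\gamma_j$ is a basis of $MW$.
  The space
  \[
    U=\ker M\oplus\Span(\gamma_1,\dots,\gamma_j)=\ker M+W
  \]
  has dimension $n-r+j$.
  It is orthogonal to $MW$ and contains $W$, so $m\le n-r+j\le n-j$.
  In other words,
  \begin{equation}\label{eq:j}
    j\le r-j\le d+1,
  \end{equation}
  and in particular $r\le 2d+2$.

  Adjoin the vectors $\gamma_1,\dots,\gamma_m$ to the field $\QQ(M)$, one at a time.
  \begin{itemize}
    \item For $i\le j$, the vector $x=\gamma_i$ satisfies the $i$ equations
      \[
        x\T M\gamma_1=\dots=x\T M\gamma_{i-1}=x\T Mx=0 .
      \]
      Their gradients at $\gamma_i$ are $M\gamma_1,\dots,M\gamma_{i-1},2M\gamma_i$,
      which are linearly independent.
      By Lemma~\ref{lem:jacobian}, the transcendence degree grows by at most $n-i$.
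    \item For $i>j$, the vector $\gamma_i$ lies in $U$,
      and $U$ has a basis with coordinates in the current field.
      So the transcendence degree grows by at most $\dim U=n-(r-j)$.
  \end{itemize}
  The final field has transcendence degree at least $nm$.
  Hence $\tau(M)\ge\binom{j+1}{2}+(r-j)(m-j)$.

  Now multiply $M$ by a real number transcendental over $\QQ(M)$.
  This preserves the rank and the support.
  Since one entry was $1$, it raises $\tau(M)$ by one, and we obtain
  \begin{equation}\label{eq:count}
    \tau(M)\ge\binom{j+1}{2}+(r-j)(m-j)+1 .
  \end{equation}
  With $t=r/2-j\ge0$, the right-hand side equals
  \[
    \frac{r(n-d)}{2}-\frac{r(r+2)}{8}+1+\left[t(m-j)+\frac{t(t-1)}{2}\right].
  \]
  The bracket is at least $-1/8$, which proves~\eqref{eq:lower}.
  If $n\ge2d+2$, then $m\ge d+1\ge r/2$, so $m-j\ge t$ and the bracket is at least $t(3t-1)/2$.
  This is nonnegative, because $2t$ is an integer.
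\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
  Suppose that $G$ is not $d$-rigid,
  and let $\Delta=n-1-\delta(G)$ be the maximum degree of $\overline G$.
  Proposition~\ref{prop:lower} and Lemma~\ref{lem:basis} give
  \[
    \frac{r(n-d)}{2}-\frac{r(r+2)}{8}<\tau(M)\le r\Delta-\frac r2 .
  \]
  Dividing by $r$ and using $r\le2d+2$, we get $\Delta>n/2-3d/4$.
  Thus $\delta(G)<n/2+3d/4-1$.
\end{proof}

\section{Small $d$}\label{sec:small}

To reach the exact bound for $d<n/4$,
we replace the saving $r/2$ in Lemma~\ref{lem:basis} by one that is quadratic in $r$.

\begin{proposition}\label{prop:upper}
  Let $M$ be a hollow $n\times n$ matrix of rank $r>0$,
  and suppose that all degrees in $H_M$ are at most a real number $\Delta$.
  Then
  \[
    \tau(M)\le r\Delta-\frac{3r^2\Delta}{8n}.
  \]
\end{proposition}

\subsection{A densest basis}

If some basis spans many edges, then Lemma~\ref{lem:basis} already gives what we want.
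If none does, then the columns outside a densest basis turn out to carry few parameters.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
  All adjacencies in this proof refer to $H_M$.
  Choose a basis $B$ that maximises $e=e(B)$.
  List it as $b_1,\dots,b_r$ so that $k_1\ge\dots\ge k_r$,
  where $k_i$ is the number of neighbours of $b_i$ in $B$.
  Thus $\sum_ik_i=2e$.
  List $B$ a second time, as $b'_1,\dots,b'_r$, so that for every $\ell$
  the submatrix with rows $b'_1,\dots,b'_\ell$ and columns $b_1,\dots,b_\ell$ is invertible.
  To find such a list, expand $\det M_{B,B}\ne0$ along column $b_r$,
  let $b'_r$ be a row with a nonzero cofactor, and repeat with that cofactor.

  Let $K=\QQ(M_{B,B})$, and for $v\in V\sm B$ let $c_v=\trdeg_KK(x_v)$, where $x_v=M_{B,\{v\}}$ as before.
  The field $K$ is generated by $e$ entries, so~\eqref{eq:recover} gives
  \begin{equation}\label{eq:costs}
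    \tau(M)\le e+\sum_{v\notin B}c_v .
  \end{equation}

  \begin{claim}\label{claim:cost}
    For $v\notin B$, let $I_v$ be the set of indices $i$ such that $b'_i$ is adjacent to $v$.
    Then $c_v^2\le\sum_{i\in I_v}k_i$.
  \end{claim}

  \begin{proof}
    We may assume that $x_v\ne0$.
    Write $M_{B,B}^{-1}x_v=(a_1,\dots,a_r)$,
    so that $a_i$ is the coefficient of column $b_i$ in the expansion of column $v$.
    Let $\ell$ be the largest index with $a_\ell\ne0$.
    We bound $c_v$ in two ways.

    First, $(B\sm\{b_\ell\})\cup\{v\}$ is a basis.
    By the maximality of $e$, the vertex $v$ has at most $k_\ell$ neighbours in $B\sm\{b_\ell\}$.
    So, apart from its $b_\ell$-coordinate, $x_v$ has at most $k_\ell$ nonzero coordinates.
    Since $M_{vv}=0$, equation~\eqref{eq:recover} shows that $x_v$ is a zero of
    the polynomial $x\T M_{B,B}^{-1}x$ over $K$.
    Its partial derivative at $x_v$ in the $b_\ell$-coordinate is $2a_\ell\ne0$.
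    Hence that coordinate of $x_v$ is algebraic over the field generated by $K$ and the other coordinates,
    and
    \[
      c_v\le k_\ell .
    \]

    Second, the equations $M_{b'_iv}=\sum_{h\le\ell}M_{b'_ib_h}a_h$, for $i\le\ell$,
    form an invertible linear system in $a_1,\dots,a_\ell$ whose matrix has entries in $K$.
    So all the $a_h$, and with them all coordinates of $x_v$,
    lie in $K(M_{b'_1v},\dots,M_{b'_\ell v})$.
    Counting the nonzero generators, we get
    \[
      c_v\le|\{i\in I_v:i\le\ell\}| .
    \]
    The claim follows by multiplying the two bounds, since $k_\ell\le k_i$ for $i\le\ell$.
  \end{proof}

  Each index $i$ belongs to at most $\Delta$ of the sets $I_v$,
  so Claim~\ref{claim:cost} gives $\sum_{v\notin B}c_v^2\le2e\Delta$.
  By~\eqref{eq:costs} and the Cauchy--Schwarz inequality,
  \[
    \tau(M)\le e+\sqrt{2e\Delta(n-r)} .
  \]
  Put $L=r\Delta-\tau(M)$. Lemma~\ref{lem:basis} says that $e\le L$.
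  Therefore, by the AM--GM inequality,
  \[
    r\Delta\le 2L+\sqrt{2L\Delta(n-r)}
    \le 2L+\frac{2L(n-r)}{r}+\frac{r\Delta}{4}
    =\frac{2Ln}{r}+\frac{r\Delta}{4}.
  \]
  This rearranges to $L\ge3r^2\Delta/(8n)$.
\end{proof}

\subsection{Comparing the two counts}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Suppose that $G$ is not $d$-rigid, and take $M$ and $r$ from Proposition~\ref{prop:lower}.
  Note that $n\ge4d+1\ge2d+2$,
  and that all degrees in $\overline G$ are at most $\Delta=(n-d)/2$.
  By Propositions~\ref{prop:upper} and~\ref{prop:lower},
  \[
    \frac{3r^2(n-d)}{16n}
    \le r\Delta-\tau(M)
    \le\frac{r(r+2)}{8}-1
    =\frac{9r^2-(r-8)^2}{64}
    \le\frac{9r^2}{64}.
  \]
  Hence $(n-d)/n\le3/4$, which contradicts $d<n/4$.
\end{proof}

\section{Concluding remarks}

The same count applies when $d$ is close to $n$.
Suppose that $\overline G$ has maximum degree at most $\Delta$, where $\Delta\ge1$,
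and that $m=n-d-1\ge2\sqrt{n\Delta}$. Then $G$ is $d$-rigid.
Indeed, otherwise take $M$, $r$ and $j$ satisfying~\eqref{eq:j} and~\eqref{eq:count},
and note that $m\ge m^2/n\ge4\Delta$.
If $j\le m/2$, then $\tau(M)>rm/4\ge r\Delta$, contrary to Lemma~\ref{lem:basis}.
If $j>m/2$, then $\tau(M)>m^2/8\ge n\Delta/2$, although $H_M$ has at most $n\Delta/2$ edges.
In particular, complements of graphs of maximum degree $o(n)$ are rigid in dimension $(1-o(1))n$,
as conjectured by Haslegrave, Michaeli and Nixon~\cite[Conjecture~1.7]{HMN}.

We have not settled the conjecture of~\cite{KLM} for $d\ge n/4$.
One way forward is to improve the constant $3/8$ in Proposition~\ref{prop:upper}.
It cannot exceed $1/2$: if $A$ is generic among $\Delta\times\Delta$ matrices of rank $r/2$, then
$M=\left(\begin{smallmatrix}0&A\\A\T&0\end{smallmatrix}\right)$
has $n=2\Delta$ and $\tau(M)=r\Delta-r^2\Delta/(2n)$.
We do not know whether the proposition holds with $1/2$.
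If it does, the proof of Theorem~\ref{thm:exact} extends to $d<7n/16$.

Finally, the colouring method of~\cite{KLM} has a byproduct concerning the pseudoachromatic number.
Our argument constructs no colourings and does not reprove that result.

\end{document}
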